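\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\LO}{L_{\gamma,\alpha}}
\newcommand{\lap}{(-\Delta)^{\frac{\alpha}{2}}}
\newcommand{\h}{H^{\frac{\alpha}{2}}_0(\mathbb{R}^n)}
\newcommand{\homega}{H_0^{\frac{\alpha}{2}}(\Omega)}
\newcommand{\hd}{H_0^{\frac{\alpha}{2}}(D)}
\newcommand{\bp}{\beta_+}
\newcommand{\bm}{\beta_-}
\newcommand{\eps}{\epsilon}
\newcommand{\Ue}{U_\epsilon}
\newcommand{\Fe}{F_\epsilon}
\newcommand{\Te}{T_\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Mass and Extremals for Fractional Hardy-Schr\"odinger Operators]{Mass and Extremals for Fractional Hardy-Schr\"odinger Operators: a Short Proof}
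\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\LO=\lap-\gamma|x|^{-\alpha}$, where $0<\alpha<2$ and $\gamma\geq0$ is less than the best Hardy constant. Ghoussoub, Robert, Shakerian and Zhao proved that, on a bounded domain containing $0$ and for $0<\lambda<\lambda_1(\LO)$, the critical Hardy-Sobolev quotient of $\LO-\lambda I$ has a minimizer if $\gamma$ does not exceed a threshold $\gamma_{crit}$, or if $\gamma>\gamma_{crit}$ and the domain has positive mass. We give a short proof of this theorem for the full range of parameters. The expansion of the quotient is replaced by an elementary inequality, and the mass is obtained by testing one linear equation. The existence of the mass and the profile of the extremals on $\rn$ are both derived from the weak maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a critical minimization problem for the fractional Hardy-Schr\"odinger operator $\LO:=\lap-\frac{\gamma}{|x|^\alpha}$. Our standing assumptions are
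\[
0\le s<\alpha<2,\qquad n>\alpha,\qquad 0\le\gamma<\gamma_H(\alpha):=2^\alpha\frac{\Gamma^2(\frac{n+\alpha}{4})}{\Gamma^2(\frac{n-\alpha}{4})}.
\]
We begin with the whole space. Let $\h$ be the completion of $C_c^\infty(\rn)$ for the norm $\|(-\Delta)^{\frac\alpha4}u\|_{L^2}$. The bilinear form of $\LO$ is
\[
\langle u,v\rangle:=\frac{C_{n,\alpha}}{2}\int_{(\rn)^2}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+\alpha}}\,dxdy-\gamma\int_{\rn}\frac{uv}{|x|^\alpha}\,dx,
\]
where $C_{n,\alpha}=2^\alpha\pi^{-\frac n2}\Gamma(\frac{n+\alpha}{2})/|\Gamma(-\frac\alpha2)|$. Since $\gamma_H(\alpha)$ is the best constant in the fractional Hardy inequality (see \cite{FLS}), $\|u\|:=\langle u,u\rangle^{1/2}$ is an equivalent norm on $\h$, and
\begin{equation}\label{hardy}
\|u\|^2\geq(\gamma_H(\alpha)-\gamma)\int_{\rn}\frac{u^2}{|x|^\alpha}\,dx.
\end{equation}
Let $p:=2^\star_\alpha(s)=\frac{2(n-s)}{n-\alpha}>2$, and set
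\[
N(u):=\left(\int_{\rn}\frac{|u|^p}{|x|^s}\,dx\right)^{\frac1p},\qquad
\mu_{\gamma,s,\alpha}(\rn):=\inf_{u\in\h\setminus\{0\}}\frac{\|u\|^2}{N(u)^2}.
\]
This infimum is positive by the inequalities of Hardy, Sobolev and H\"older.

\begin{theorem}[Ghoussoub-Shakerian \cite{GS}]\label{th:GS}
There is a positive, radial and radially nonincreasing extremal for $\mu_{\gamma,s,\alpha}(\rn)$.
\end{theorem}

Such extremals are not explicit in general. Their profile is described in terms of
\[
\Psi_{n,\alpha}(\beta):=2^\alpha\frac{\Gamma(\frac{n-\beta}{2})\Gamma(\frac{\alpha+\beta}{2})}{\Gamma(\frac{n-\beta-\alpha}{2})\Gamma(\frac\beta2)}.
\]
This function is symmetric about $\frac{n-\alpha}2$, and it increases strictly from $0$ to $\gamma_H(\alpha)$ on $[0,\frac{n-\alpha}{2}]$; see \cite{FLS}. Hence $\Psi_{n,\alpha}(\beta)=\gamma$ has two roots $\bm<\frac{n-\alpha}2<\bp$ in $[0,n-\alpha]$, and $\bm+\bp=n-\alpha$.

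The next three theorems are due to Ghoussoub-Robert-Shakerian-Zhao \cite{GRSZ}. The first sharpens the two-sided bounds of Dipierro-Montoro-Peral-Sciunzi \cite{DMPS}. We state it in the form needed here.

\begin{theorem}[{\cite[Theorem 1.2]{GRSZ}}]\label{th:profile}
If $U$ is an extremal as in Theorem \ref{th:GS}, then the limits
\[
\lim_{x\to0}|x|^{\bm}U(x)\quad\hbox{and}\quad\lim_{|x|\to\infty}|x|^{\bp}U(x)
\]
exist and belong to $(0,\infty)$.
\end{theorem}

\medskip\noindent From now on, $\Omega\subset\rn$ is a smooth bounded domain containing $0$, and $\homega$ is the closure of $C_c^\infty(\Omega)$ in $\h$. Let $\lambda_1(\LO)$ be the infimum of $\|u\|^2/\int_\Omega u^2\,dx$ on $\homega\setminus\{0\}$. For $0<\lambda<\lambda_1(\LO)$, the nonnegative extremals for
\[
\mu_{\gamma,s,\alpha,\lambda}(\Omega):=\inf_{u\in\homega\setminus\{0\}}\frac{\|u\|^2-\lambda\int_\Omega u^2\,dx}{N(u)^2}
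\]
are multiples of least-energy solutions to
\[
\LO u-\lambda u=\frac{u^{p-1}}{|x|^s}\ \hbox{ in }\Omega,\qquad u\geq0\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ in }\rn\setminus\Omega.
\]
For $\alpha=2$, this problem goes back to Brezis-Nirenberg \cite{BN}, and the effect of the Hardy term was determined by Jannelli \cite{J} and Ghoussoub-Robert \cite{GR}. For $\alpha<2$ and $\gamma=s=0$, see Servadei-Valdinoci \cite{SV} and De Nitti-K\"onig \cite{DK}.

There are two regimes. Set $\gamma_{crit}(\alpha):=\Psi_{n,\alpha}(\frac n2)$ if $n\geq2\alpha$, and $\gamma_{crit}(\alpha):=-1$ if $n<2\alpha$. By the monotonicity of $\Psi_{n,\alpha}$,
\begin{equation}\label{crit}
\gamma>\gamma_{crit}(\alpha)\iff\bp<\frac n2\iff|x|^{-\bp}\in L^2_{loc}(\rn).
\end{equation}
In the regime \eqref{crit}, the domain carries a mass.

\begin{theorem}[{\cite[Theorem 1.4]{GRSZ}}]\label{th:mass}
Suppose that $\gamma>\gamma_{crit}(\alpha)$, that $a\in L^\infty(\Omega)$, and that $\LO-a$ is coercive on $\homega$. Then the problem
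\begin{equation}\label{eq:H}
(\LO-a)H=0\ \hbox{ in }\Omega\setminus\{0\},\qquad H=0\ \hbox{ in }\rn\setminus\Omega
\end{equation}
has exactly one solution, in the sense of Definition \ref{def:punct}, with $|x|^{\bp}H(x)\to1$ as $x\to0$. It is nonnegative, and there is a real number $m^\alpha_{\gamma,a}(\Omega)$, called the \emph{mass}, such that
\[
H(x)=\frac{1}{|x|^{\bp}}+\frac{m^\alpha_{\gamma,a}(\Omega)+o(1)}{|x|^{\bm}}\quad\hbox{as }x\to0.
\]
\end{theorem}

In \cite{GRSZ}, $a$ is taken to be H\"older continuous, which we will not need. Our purpose is to give a simple proof of the main result of that paper.

\begin{theorem}[{\cite[Theorem 1.5]{GRSZ}}]\label{th:main}
Let $0<\lambda<\lambda_1(\LO)$. Then $\mu_{\gamma,s,\alpha,\lambda}(\Omega)$ is attained in each of the following cases:
\begin{enumerate}
\item $0\le\gamma\le\gamma_{crit}(\alpha)$;
\item $\gamma_{crit}(\alpha)<\gamma<\gamma_H(\alpha)$ and $m^\alpha_{\gamma,\lambda}(\Omega)>0$.
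\end{enumerate}
\end{theorem}

All four theorems are proved below, from the classical facts recalled above and at the beginning of Section \ref{sec:op}.

\medskip\noindent As usual, the issue is the strict inequality $\mu_{\gamma,s,\alpha,\lambda}(\Omega)<\mu_{\gamma,s,\alpha}(\rn)$. In \cite{GRSZ}, the numerator and the denominator are expanded along test functions modelled on those of Schoen \cite{Sch}. The resulting coefficient is then identified with the mass by a second limiting process, which involves commutators with shrinking cut-off functions. We keep their test functions $\Te$, up to a factor, but we do not expand the quotient. If $W$ is a positive extremal on $\rn$, then
\begin{equation}\label{deficit}
\|u\|^2-\mu_{\gamma,s,\alpha}(\rn)N(u)^2\le\|u-W\|^2\quad\hbox{for all }u\in\h.
\end{equation}
So it suffices to make the quadratic expression $\|\Te-W\|^2-\lambda\int\Te^2\,dx$ negative. For $W$ we take rescaled extremals $\Ue$ that converge to $|x|^{-\bp}$. The outcome is as follows, where $\eta_\delta$ is a cut-off function and $K>0$.

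\medskip
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
Regime & Test function $\Te$ & Limit of $\|\Te-\Ue\|^2-\lambda\int\Te^2$\\
\hline
$\gamma\le\gamma_{crit}(\alpha)$ & $\eta_\delta\Ue$ & $-\infty$\\
\hline
$\gamma>\gamma_{crit}(\alpha)$ & $H+\eta_\delta(\Ue-|x|^{-\bp})$ & $-K\,m^\alpha_{\gamma,\lambda}(\Omega)$\\
\hline
\end{tabular}
\end{center}

\medskip\noindent The first limit follows from Fatou's lemma, with no separate discussion of the case $\gamma=\gamma_{crit}(\alpha)$. The second follows by testing the equation for $H-|x|^{-\bp}$ against $\Te$.

The other simplification concerns Theorems \ref{th:profile} and \ref{th:mass}. Their proofs in \cite{GRSZ} combine the ground state representation, a weighted Moser iteration, the weighted Harnack inequality of \cite{AMPP}, gradient estimates, and the asymptotic theorem of Fall-Felli \cite{FF}, which rests on a monotonicity formula for the Caffarelli-Silvestre extension. We replace all of these by Proposition \ref{prop:limit}, which is proved by comparison with truncated powers of $|x|$.

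\medskip\noindent Several of our devices are borrowed. For $\gamma=s=0$, \eqref{deficit} is the easy half of the Bianchi-Egnell type estimate of Chen-Frank-Weth \cite[Theorem 1]{CFW}. Pairing the regular part of a Green function with the equation of a bubble is familiar from the work of Rey \cite{Rey}. Barriers made of two powers are standard in the local case (see for instance Xiang \cite{X}), and Li-Shen-Wang \cite{LSW} recently used truncated ones to obtain two-sided bounds for the fractional $p$-Laplacian with a Hardy term. Lemma \ref{lem:harnack} adapts the barrier proof of the nonlocal weak Harnack inequality found in Ros-Oton--Serra \cite[Theorem 2.2]{RS}, and we pass from it to a limit by a qualitative form of Moser's oscillation argument \cite{M}. Section \ref{sec:cond} follows Lieb \cite{L} and Brezis-Nirenberg \cite{BN}. Finally, the comparison principle and the construction of $H$ as a truncated power plus a variational correction are as in \cite{GRSZ}.

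\section{The operator $\LO$ on $\rn$}\label{sec:op}

We write $L:=\LO$, $\Psi:=\Psi_{n,\alpha}$, $\mu:=\mu_{\gamma,s,\alpha}(\rn)$ and $B_r:=B_r(0)$. ``Near $0$'' means in some ball $B_r$, the origin included. We fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$, and we set $\eta_r(x):=\eta(x/r)$.

Besides the Brezis-Lieb lemma \cite{BL}, we use the following standard facts.
\begin{itemize}
\item The space $\h$ embeds compactly in $L^2_{loc}(\rn)$. It is stable under $u\mapsto u_\pm$ and under multiplication by test functions; see \cite{DPV}.
\item If $D$ is a smooth bounded open set, then $\hd$ consists of the elements of $\h$ that vanish a.e. outside $D$; see \cite{FSV}. Its nonnegative elements are limits of nonnegative functions in $C_c^\infty(D)$.
\item Symmetric decreasing rearrangement does not increase $\|(-\Delta)^{\frac\alpha4}u\|_{L^2}$ \cite{AL}, and the Kelvin transform $u^*(x):=|x|^{\alpha-n}u(x/|x|^2)$ preserves this norm \cite[Lemma 2.2]{FW}.
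\item If $\int_{\rn}|v|(1+|x|)^{-n-\alpha}dx<\infty$, then $\lap v$ is defined as a distribution, and $v$ is smooth in any open set where $\lap v=0$ (Weyl's lemma; see \cite{BB}).
\item For $0<\beta<n-\alpha$, one has (see \cite{FLS})
\begin{equation}\label{power}
\lap|x|^{-\beta}=\Psi(\beta)|x|^{-\beta-\alpha}\quad\hbox{in }\mathcal D'(\rn),
\end{equation}
and a multiple of $|x|^{\alpha-n}$ is a fundamental solution of $\lap$.
\end{itemize}
In particular, $L|x|^{-\bp}=0$ in $\rn\setminus\{0\}$. When paired with a test function, both sides of \eqref{power} are analytic in the strip $-\alpha<\operatorname{Re}\beta<n-\alpha$. So \eqref{power} also holds for $-\alpha<\beta\le0$. Since $\Gamma(\frac\beta2)<0$ for $-\alpha<\beta<0$, the function $\Psi$ is negative there, and therefore
\begin{equation}\label{sign}
\Psi<\gamma\ \hbox{ on }(-\alpha,\bm),\qquad\Psi>\gamma\ \hbox{ on }(\bm,\bp).
\end{equation}

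Equations and inequalities involving $L$ are meant in the sense of distributions. For $u\in\h$, $Lu$ is the distribution $\varphi\mapsto\langle u,\varphi\rangle$. If $v$ vanishes on an open set $D$, then
\begin{equation}\label{tail}
Lv(x)=-C_{n,\alpha}\int_{\rn}\frac{v(y)}{|x-y|^{n+\alpha}}\,dy\quad\hbox{for }x\in D,
\end{equation}
and this function is continuous in $D$. Taking $v=(1-\eta_r)u$, we see that
\begin{equation}\label{cut}
L(\eta_ru)=Lu+O(1)\quad\hbox{near }0.
\end{equation}

\begin{lemma}\label{lem:power}
If $-\alpha<\beta<\frac{n-\alpha}2$, then $\phi_\beta:=\eta|x|^{-\beta}$ belongs to $\h$, and
\[
L\phi_\beta=(\Psi(\beta)-\gamma)|x|^{-\beta-\alpha}+O(1)\quad\hbox{in }B_1.
\]
If $\beta>\frac{n-\alpha}2$, then $(1-\eta_\delta)|x|^{-\beta}\in\h$ for every $\delta>0$.
\end{lemma}

\begin{proof}
By scaling, $\|(\eta_{2r}-\eta_r)|x|^{-\beta}\|=Cr^{\frac{n-\alpha}2-\beta}$. Summing over a dyadic sequence of radii shows that both functions lie in $\h$. Near $0$, the formula follows from \eqref{power} and \eqref{cut}. Away from $0$, $\phi_\beta$ is smooth, so $L\phi_\beta$ is continuous.
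\end{proof}

\begin{lemma}[Weak maximum principle]\label{lem:comp}
Let $D$ be a smooth bounded open set. Suppose that $|x|^\alpha V\in L^\infty(D)$ and that $L-V$ is coercive on $\hd$. If $u\in\h$ satisfies $(L-V)u\geq0$ in $D$ and $u\geq0$ outside $D$, then $u\geq0$.
\end{lemma}

\begin{proof}
We have $u_-\in\hd$ and $\langle u_+,u_-\rangle\le0$. Hence
\[
0\le\langle u,u_-\rangle-\int_DVuu_-\,dx\le-\|u_-\|^2+\int_DVu_-^2\,dx,
\]
and coercivity gives $u_-=0$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $u\in\h$ satisfy $(L-V)u=f$ in an open set $D\subset\rn\setminus\{0\}$, where $V,f\in L^\infty_{loc}(D)$. Then $u$ is continuous in $D$.
\end{lemma}

\begin{proof}
Let $B\Subset D$ be a ball. By Weyl's lemma, $u$ differs in $B$ by a smooth function from a multiple of $|x|^{\alpha-n}*h$, where $h:=\mathbf 1_B((\gamma|x|^{-\alpha}+V)u+f)$. By Young's inequality, $u\in L^q_{loc}(D)$ therefore implies $u\in L^{\tilde q}_{loc}(D)$ whenever $0\le\frac1q-\frac1{\tilde q}<\frac\alpha n$. Starting from $q=2$, we reach $L^\infty_{loc}(D)$ in finitely many steps. Then $h$ is bounded and the convolution is continuous.
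\end{proof}

For singular solutions, we adopt the notion used in \cite{GRSZ}.

\begin{definition}\label{def:punct}
A solution to \eqref{eq:H} is a function $H\in L^1(\Omega)$, extended by zero, such that $\xi H\in\homega$ for all $\xi\in C_c^\infty(\rn\setminus\{0\})$ and $(L-a)H=0$ in $\mathcal D'(\Omega\setminus\{0\})$.
\end{definition}

\section{Profile of solutions at the singularity}

We start with an upper bound and a lower bound, both consequences of Lemma \ref{lem:comp}.

\begin{lemma}\label{lem:upper}
Let $u\in\h$ satisfy $(L-V)u=f$ near $0$, where $V=o(|x|^{-\alpha})$ as $x\to0$, and $f\in L^1_{loc}$ is locally bounded away from $0$. Let $0\le\rho\in\h$ be continuous and positive on $B_{1/2}\setminus\{0\}$. If, for some $C>0$,
\[
1+|f|\le C(L-V)\rho\quad\hbox{near }0,
\]
then $u=O(\rho)$ as $x\to0$.
\end{lemma}

\begin{proof}
For small $\delta<\frac12$, the function $v:=\eta_\delta u$ is continuous in $\rn\setminus\{0\}$ by Lemma \ref{lem:cont}, and $(L-V)v=f+O(1)$ near $0$ by \eqref{cut}. Choose $r,A>0$ such that
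\[
|(L-V)v|\le A(L-V)\rho\quad\hbox{and}\quad|x|^\alpha|V|\le\tfrac12(\gamma_H(\alpha)-\gamma)\quad\hbox{in }B_r.
\]
Increasing $A$, we may also assume that $|v|\le A\rho$ outside $B_r$. By \eqref{hardy}, $L-V$ is coercive on $H^{\frac\alpha2}_0(B_r)$. Lemma \ref{lem:comp} now gives $A\rho\pm v\geq0$.
\end{proof}

Fix a nonzero function $\zeta\in C_c^\infty(B_3\setminus\overline{B_2})$ with $0\le\zeta\le1$.

\begin{lemma}[Weak Harnack inequality]\label{lem:harnack}
There is $c>0$ such that, whenever $r>0$ and $0\le u\in\h$ satisfies $Lu\geq0$ in $B_r$,
\[
|x|^{\bm}u(x)\geq c\int_{\rn}\zeta(y)\,r^{\bm}u(ry)\,dy\quad\hbox{for a.e. }x\in B_{r/2}.
\]
\end{lemma}

\begin{proof}
Replacing $u$ by $r^{\bm}u(r\,\cdot)$, we may assume that $r=1$. Let $I:=\int\zeta u\,dy$. By \eqref{tail},
\[
L((1-\zeta)u)\geq-L(\zeta u)\geq4^{-n-\alpha}C_{n,\alpha}I\quad\hbox{in }B_1.
\]
By Lemma \ref{lem:power}, $L\phi_{\bm}$ is bounded in $B_1$. So, for some $c>0$ independent of $u$, the function $v:=(1-\zeta)u-cI\phi_{\bm}$ satisfies $Lv\geq0$ in $B_1$. As $v\geq0$ outside $B_1$, Lemma \ref{lem:comp} gives $v\geq0$. On $B_{1/2}$, this is the claim.
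\end{proof}

\begin{proposition}\label{prop:limit}
Let $u\in\h$ satisfy $(L-V)u=f$ near $0$, where, for some $\tau>0$,
\[
V=O(|x|^{\tau-\alpha})\quad\hbox{and}\quad f=O(|x|^{\tau-\alpha-\bm}).
\]
Then $|x|^{\bm}u(x)$ has a finite limit as $x\to0$.
\end{proposition}

\begin{proof}
Fix $0<\sigma<\min\{\tau,\alpha\}$, and set $\phi:=\phi_{\bm}$ and $\psi:=\phi_{\bm-\sigma}=|x|^\sigma\phi$. Note that $|x|^{\sigma-\alpha-\bm}\to\infty$ as $x\to0$. By Lemma \ref{lem:power} and \eqref{sign},
\begin{equation}\label{barriers}
L\phi=O(1)\quad\hbox{and}\quad-L\psi=(b+o(1))|x|^{\sigma-\alpha-\bm}\quad\hbox{as }x\to0,
\end{equation}
where $b:=\gamma-\Psi(\bm-\sigma)>0$. Thus $\rho:=\phi-\psi\geq0$ satisfies $(L-V)\rho=(b+o(1))|x|^{\sigma-\alpha-\bm}$, and Lemma \ref{lem:upper} gives $u=O(|x|^{-\bm})$. Going back to the equation, we get
\begin{equation}\label{Lu}
Lu=O(|x|^{\tau-\alpha-\bm})\quad\hbox{near }0.
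\end{equation}

Let $\ell_1\le\ell_2$ be the lower and upper limits of $|x|^{\bm}u(x)$ at $0$, which are finite. Given $t>0$, set
\[
v_1:=\eta_\delta\cdot\big(u-(\ell_1-t)\phi-\psi\big),\qquad v_2:=\eta_\delta\cdot\big((\ell_2+t)\phi-u-\psi\big).
\]
For $i=1,2$, we have $\liminf_{x\to0}|x|^{\bm}v_i(x)=t$. We can therefore fix $\delta$ so small that $v_i\geq0$ in all of $\rn$. Moreover, $Lv_i\geq0$ near $0$, since by \eqref{cut}, \eqref{barriers} and \eqref{Lu} the term $-L\psi$ dominates all the others. Applying Lemma \ref{lem:harnack} to $v_1$ and $v_2$ and adding, we obtain, for all small $r$,
\begin{align*}
2t&\geq c\int_{\rn}\zeta(y)\,r^{\bm}(v_1+v_2)(ry)\,dy\\
&=c\int_{\rn}\frac{\zeta(y)}{|y|^{\bm}}\big(\ell_2-\ell_1+2t-2|ry|^\sigma\big)\,dy.
\end{align*}
Letting $r\to0$ and then $t\to0$ yields $\ell_1=\ell_2$.
\end{proof}

Any nonnegative extremal $W$ for $\mu$ satisfies the Euler-Lagrange equation
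\begin{equation}\label{EL}
\langle W,\varphi\rangle=\mu N(W)^{2-p}\int_{\rn}\frac{W^{p-1}\varphi}{|x|^s}\,dx\quad\hbox{for all }\varphi\in\h.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:profile}]
Since $U$ is radially nonincreasing,
\[
\Big(|x|^{\frac{n-\alpha}2}U(x)\Big)^p\le C\int_{\frac{|x|}2<|y|<|x|}\frac{U^p}{|y|^s}\,dy\longrightarrow0\quad\hbox{as $x\to0$ and as $|x|\to\infty$}.
\]
By a change of variables, the Kelvin transform preserves $N$ and the Hardy term, so $U^*$ is also an extremal. Let $W$ be either $U$ or $U^*$. In both cases $|x|^{\frac{n-\alpha}2}W(x)\to0$ as $x\to0$. By \eqref{EL}, $LW=VW$ with
\[
V=\mu N(W)^{2-p}\Big(|x|^{\frac{n-\alpha}2}W\Big)^{p-2}|x|^{-\alpha}=o(|x|^{-\alpha}).
\]
Fix $\beta\in(\bm,\frac{n-\alpha}2)$. Then $(L-V)\phi_\beta=(\Psi(\beta)-\gamma+o(1))|x|^{-\beta-\alpha}$ and $\Psi(\beta)>\gamma$. Lemma \ref{lem:upper} with $\rho=\phi_\beta$ gives $W=O(|x|^{-\beta})$. Hence $V=O(|x|^{\tau-\alpha})$ with $\tau:=(p-2)(\frac{n-\alpha}2-\beta)>0$.

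By Proposition \ref{prop:limit}, $|x|^{\bm}W(x)$ has a finite limit at $0$. This limit is positive by Lemma \ref{lem:harnack}. It remains to note that $|x|^{\bm}U^*(x)=|y|^{\bp}U(y)$ for $y=x/|x|^2$.
\end{proof}

\section{A condition for the existence of extremals}\label{sec:cond}

The following criterion and Theorem \ref{th:GS} come from the same classical argument.

\begin{proposition}\label{prop:exist}
If $0<\lambda<\lambda_1(L)$ and $\mu_{\gamma,s,\alpha,\lambda}(\Omega)<\mu$, then $\mu_{\gamma,s,\alpha,\lambda}(\Omega)$ is attained.
\end{proposition}

\begin{proof}
Write $\nu:=\mu_{\gamma,s,\alpha,\lambda}(\Omega)$, and let $(u_k)$ be a minimizing sequence with $N(u_k)=1$. Since $L-\lambda$ is coercive, $\nu>0$ and $(u_k)$ is bounded. Along a subsequence, $u_k\to u$ weakly, a.e., and in $L^2_{loc}$. Let $t:=N(u)^p\in[0,1]$. By the Brezis-Lieb lemma, $N(u_k-u)^p\to1-t$. Hence
\begin{equation}\label{split}
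\nu=\Big(\|u\|^2-\lambda\int_\Omega u^2\,dx\Big)+\lim_{k\to\infty}\|u_k-u\|^2\geq\nu t^{\frac2p}+\mu(1-t)^{\frac2p}.
\end{equation}
As $0<\nu\le\mu$ and $p>2$, this forces $t\in\{0,1\}$, and $\nu<\mu$ excludes $t=0$. So $N(u)=1$, and the equality in \eqref{split} shows that $u$ is an extremal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:GS}]
Rearrangement does not decrease $N$ or $\int u^2|x|^{-\alpha}dx$. So $\mu$ has a minimizing sequence of nonnegative, radial, nonincreasing functions $u_k$ with $N(u_k)=1$. We have
\[
1=N(u_k)^p\le\sup_{x\neq0}\Big(|x|^{\frac{n-\alpha}2}u_k(x)\Big)^{p-2}\int_{\rn}\frac{u_k^2}{|x|^\alpha}\,dx,
\]
and the integral is bounded by \eqref{hardy}. The dilations $u\mapsto r^{\frac{n-\alpha}2}u(r\,\cdot)$ preserve $\|\cdot\|$ and $N$, so we may assume that $u_k\geq c_0>0$ on the unit sphere, and thus on $B_1$.

Now \eqref{split} holds along a subsequence, with $\lambda=0$, $\nu=\mu$ and $t>0$. Hence $t=1$, and the limit $u$ is a nonnegative, radial, nonincreasing extremal. If $u$ vanished outside some ball, we would have there both $Lu=0$ by \eqref{EL} and $Lu<0$ by \eqref{tail}. So $u$ is positive.
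\end{proof}

\section{The mass of a domain in the critical case}\label{sec:mass}

For the rest of the paper, fix $\delta>0$ with $\overline{B_\delta}\subset\Omega$, and set
\[
S(x):=|x|^{-\bp}\quad\hbox{and}\quad\chi:=1-\eta_\delta.
\]

\begin{proof}[Proof of Theorem \ref{th:mass}]
We have $\chi S\in\h$ by Lemma \ref{lem:power}, and $S\in L^2(\Omega)$ by \eqref{crit}. By coercivity, there is $g\in\homega$ such that
\[
\langle g,\varphi\rangle-\int_\Omega ag\varphi\,dx=\langle\chi S,\varphi\rangle+\int_\Omega a\eta_\delta S\varphi\,dx\quad\hbox{for all }\varphi\in\homega.
\]
Define
\begin{equation}\label{def:w}
H:=\eta_\delta S+g\in L^2(\Omega)\quad\hbox{and}\quad w:=H-S=g-\chi S\in\h.
\end{equation}
The equation for $g$ then reads
\begin{equation}\label{eq:w}
\langle w,\varphi\rangle=\int_\Omega aH\varphi\,dx\quad\hbox{for all }\varphi\in\homega.
\end{equation}
Since $LS=0$ in $\rn\setminus\{0\}$, $H$ is a solution to \eqref{eq:H}. Also, $(L-a)w=aS$ in $\Omega$, and $S=|x|^{\tau-\alpha-\bm}$ with $\tau:=n-2\bp\in(0,\alpha)$. By Proposition \ref{prop:limit}, the limit
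\begin{equation}\label{def:m}
m^\alpha_{\gamma,a}(\Omega):=\lim_{x\to0}|x|^{\bm}w(x)
\end{equation}
exists in $\R$. This is the required expansion of $H$.

\smallskip\noindent Next, we claim that a solution $z$ to \eqref{eq:H} that is nonnegative near $0$ is nonnegative everywhere. Take $r$ with $\overline{B_r}\subset\Omega$ and $z\geq0$ in $B_r$, and let $D:=\Omega\setminus\overline{B_r}$. The function $v:=(1-\eta_r)z$ belongs to $\homega$ and is nonnegative outside $D$. By \eqref{tail}, $(L-a)v=-L(\eta_rz)\geq0$ in $D$. The claim follows from Lemma \ref{lem:comp}.

In particular, $H\geq0$. If $\tilde H$ is another solution with $|x|^{\bp}\tilde H(x)\to1$, then the claim applies to $tH-\tilde H$ and to $t\tilde H-H$ for every $t>1$. Hence $\tilde H=H$.
\end{proof}

\section{Existence of extremals on bounded domains}

We now prove Theorem \ref{th:main}. The first step turns the strict inequality in Proposition \ref{prop:exist} into a quadratic condition.

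\begin{lemma}\label{lem:deficit}
Let $W$ be a positive extremal for $\mu$. Then \eqref{deficit} holds. Consequently, $\mu_{\gamma,s,\alpha,\lambda}(\Omega)<\mu$ as soon as some $u\in\homega$ satisfies
\[
\|u-W\|^2-\lambda\int_\Omega u^2\,dx<0.
\]
\end{lemma}

\begin{proof}
By \eqref{EL} and H\"older's inequality, $\langle W,u\rangle\le\mu N(W)N(u)$. Therefore
\[
\|u-W\|^2\geq\|u\|^2-2\mu N(W)N(u)+\mu N(W)^2\geq\|u\|^2-\mu N(u)^2.
\]
Under the last hypothesis, $u\neq0$ and $\|u\|^2-\lambda\int_\Omega u^2\,dx<\mu N(u)^2$.
\end{proof}

\subsection{General estimates for $\Ue$}
Let $U$ be given by Theorem \ref{th:GS}. By Theorem \ref{th:profile}, we can multiply it by a constant so that $|x|^{\bp}U(x)\to1$ at infinity, and we have $U\le CS$ in $\rn\setminus\{0\}$. The functions $\Ue(x):=\eps^{-\bp}U(x/\eps)$ are positive extremals for $\mu$, and
\begin{equation}\label{Ue}
\Ue\le CS,\qquad\Ue\to S\ \hbox{ pointwise in $\rn\setminus\{0\}$ as }\eps\to0.
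\end{equation}
Let $F:=LU=\mu N(U)^{2-p}U^{p-1}|x|^{-s}$ and $\Fe:=L\Ue$. With $\theta:=(p-2)(\bp-\frac{n-\alpha}2)>0$, we have $(p-1)\bp+s=n-\bm+\theta$. Since $\bp+\alpha=n-\bm$, it follows that
\begin{equation}\label{Fe}
0<\Fe(x)=\eps^{\bm-n}F(x/\eps)\le C\eps^\theta|x|^{\bm-n-\theta}.
\end{equation}
In particular, for every $r>0$,
\begin{equation}\label{Fe:out}
\sup_{|x|>r}\Fe+\int_{|x|>r}\Fe S\,dx\longrightarrow0\quad\hbox{as }\eps\to0.
\end{equation}

\begin{lemma}\label{lem:conv}
As $\eps\to0$, $\chi\Ue\to\chi S$ in $\h$.
\end{lemma}

\begin{proof}
Let $v:=\Ue-U_{\eps'}$. Expanding the integrands gives the usual localization formula
\[
\|\chi v\|^2=\langle v,\chi^2v\rangle+\frac{C_{n,\alpha}}2\int_{(\rn)^2}k(x,y)v(x)v(y)\,dxdy,
\]
where $k(x,y):=(\eta_\delta(x)-\eta_\delta(y))^2|x-y|^{-n-\alpha}$. The first term equals $\int(\Fe-F_{\eps'})\chi^2v\,dx$. It tends to $0$ as $\eps,\eps'\to0$, by \eqref{Ue} and \eqref{Fe:out}.

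The second term tends to $0$ by \eqref{Ue} and dominated convergence, because $k(x,y)S(x)S(y)$ is integrable. Indeed, $k\in L^1((\rn)^2)$, and $S(x)S(y)$ is bounded where $|x|,|y|\geq\frac\delta4$. Where $|x|<\frac\delta4$, the product is at most $CS(x)|y|^{-n-\alpha}\mathbf 1_{|y|\geq\delta/2}$, and $\bp<n$. The region $|y|<\frac\delta4$ is symmetric.

Thus $(\chi\Ue)$ is Cauchy in $\h$, and \eqref{Ue} identifies its limit.
\end{proof}

\subsection{The non-critical case $0\le\gamma\le\gamma_{crit}(\alpha)$}
Take $\Te:=\eta_\delta\Ue\in\homega$. Then $\|\Te-\Ue\|=\|\chi\Ue\|$ stays bounded by Lemma \ref{lem:conv}. On the other hand, $\Te\to\eta_\delta S$ pointwise, and $\eta_\delta S\notin L^2(\Omega)$ by \eqref{crit}. Fatou's lemma gives
\begin{equation}\label{lim:1}
\lim_{\eps\to0}\Big(\|\Te-\Ue\|^2-\lambda\int_\Omega\Te^2\,dx\Big)=-\infty.
\end{equation}

\subsection{The critical case $\gamma>\gamma_{crit}(\alpha)$}
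Let $g$, $H$ and $w$ be as in \eqref{def:w}, with $a\equiv\lambda$, and write $m:=m^\alpha_{\gamma,\lambda}(\Omega)$. Take $\Te:=\eta_\delta\Ue+g\in\homega$. By \eqref{Ue}, the fact that $S\in L^2(\Omega)$, and Lemma \ref{lem:conv},
\begin{equation}\label{Te}
\Te\to H\ \hbox{ in }L^2(\Omega)\quad\hbox{and}\quad\Te-\Ue=g-\chi\Ue\to w\ \hbox{ in }\h.
\end{equation}
Choosing $\varphi=\Te$ in \eqref{eq:w}, we get
\begin{equation}\label{test}
\langle w,\Te-\Ue\rangle-\lambda\int_\Omega H\Te\,dx=-\langle w,\Ue\rangle=-\int_{\rn}\Fe w\,dx.
\end{equation}
To find the limit of the right-hand side, set
\[
K:=\int_{\rn}\frac{F(y)}{|y|^{\bm}}\,dy>0.
\]
This integral converges at infinity by \eqref{Fe} with $\eps=1$. It converges at $0$ because $\int F\phi_{\bm}\,dy=\langle U,\phi_{\bm}\rangle$ is finite. By \eqref{def:m}, $|w|\le C|x|^{-\bm}$ in some ball $B_r$, and dominated convergence gives
\[
\int_{B_r}\Fe w\,dx=\int_{B_{r/\eps}}F(y)\,\eps^{\bm}w(\eps y)\,dy\longrightarrow Km.
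\]
The integral of $\Fe w$ over $\rn\setminus B_r$ tends to $0$ by \eqref{Fe:out}, since $|w|\le|g|+S$ and $g\in L^1(\rn)$. Letting $\eps\to0$ in \eqref{test} and using \eqref{Te}, we obtain
\[
\|w\|^2-\lambda\int_\Omega H^2\,dx=-Km.
\]
By \eqref{Te} again, this means that
\begin{equation}\label{lim:2}
\lim_{\eps\to0}\Big(\|\Te-\Ue\|^2-\lambda\int_\Omega\Te^2\,dx\Big)=-K\,m^\alpha_{\gamma,\lambda}(\Omega).
\end{equation}

\subsection{Proof of Theorem \ref{th:main}}
By \eqref{lim:1} in case (1), and by \eqref{lim:2} in case (2), Lemma \ref{lem:deficit} applies to $u=\Te$ and $W=\Ue$ for small $\eps$. Hence $\mu_{\gamma,s,\alpha,\lambda}(\Omega)<\mu$, and Proposition \ref{prop:exist} provides an extremal. \qed

\begin{remark}
The proof is unchanged if $\lambda$ is replaced by a function $a\in L^\infty(\Omega)$ for which $L-a$ is coercive. The condition in case (1) is then that $a$ be bounded below by a positive constant near $0$, and in case (2) that $m^\alpha_{\gamma,a}(\Omega)>0$.
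\end{remark}

\begin{thebibliography}{99}

\bibitem{AMPP} B. Abdellaoui, M. Medina, I. Peral and A. Primo, \emph{The effect of the Hardy potential in some Calder\'on-Zygmund properties for the fractional Laplacian}, J. Differential Equations \textbf{260} (2016), 8160--8206.

\bibitem{AL} F. J. Almgren and E. H. Lieb, \emph{Symmetric decreasing rearrangement is sometimes continuous}, J. Amer. Math. Soc. \textbf{2} (1989), 683--773.

\bibitem{BB} K. Bogdan and T. Byczkowski, \emph{Potential theory for the $\alpha$-stable Schr\"odinger operator on bounded Lipschitz domains}, Studia Math. \textbf{133} (1999), 53--92.

\bibitem{BL} H. Brezis and E. H. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. \textbf{36} (1983), 437--477.

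\bibitem{CFW} S. Chen, R. L. Frank and T. Weth, \emph{Remainder terms in the fractional Sobolev inequality}, Indiana Univ. Math. J. \textbf{62} (2013), 1381--1397.

\bibitem{DK} N. De Nitti and T. K\"onig, \emph{Critical functions and blow-up asymptotics for the fractional Brezis-Nirenberg problem in low dimension}, Calc. Var. Partial Differential Equations \textbf{62} (2023), Paper No. 114.

\bibitem{DPV} E. Di Nezza, G. Palatucci and E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. \textbf{136} (2012), 521--573.

\bibitem{DMPS} S. Dipierro, L. Montoro, I. Peral and B. Sciunzi, \emph{Qualitative properties of positive solutions to nonlocal critical problems involving the Hardy-Leray potential}, Calc. Var. Partial Differential Equations \textbf{55} (2016), Paper No. 99.

\bibitem{FF} M. M. Fall and V. Felli, \emph{Unique continuation property and local asymptotics of solutions to fractional elliptic equations}, Comm. Partial Differential Equations \textbf{39} (2014), 354--397.

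\bibitem{FW} M. M. Fall and T. Weth, \emph{Nonexistence results for a class of fractional elliptic boundary value problems}, J. Funct. Anal. \textbf{263} (2012), 2205--2227.

\bibitem{FSV} A. Fiscella, R. Servadei and E. Valdinoci, \emph{Density properties for fractional Sobolev spaces}, Ann. Acad. Sci. Fenn. Math. \textbf{40} (2015), 235--253.

\bibitem{FLS} R. L. Frank, E. H. Lieb and R. Seiringer, \emph{Hardy-Lieb-Thirring inequalities for fractional Schr\"odinger operators}, J. Amer. Math. Soc. \textbf{21} (2008), 925--950.

\bibitem{GR} N. Ghoussoub and F. Robert, \emph{The Hardy-Schr\"odinger operator with interior singularity: the remaining cases}, Calc. Var. Partial Differential Equations \textbf{56} (2017), Paper No. 149.

\bibitem{GRSZ} N. Ghoussoub, F. Robert, S. Shakerian and M. Zhao, \emph{Mass and asymptotics associated to fractional Hardy-Schr\"odinger operators in critical regimes}, Comm. Partial Differential Equations \textbf{43} (2018), 859--892. Theorem numbers refer to arXiv:1704.08658.

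\bibitem{GS} N. Ghoussoub and S. Shakerian, \emph{Borderline variational problems involving fractional Laplacians and critical singularities}, Adv. Nonlinear Stud. \textbf{15} (2015), 527--555.

\bibitem{J} E. Jannelli, \emph{The role played by space dimension in elliptic critical problems}, J. Differential Equations \textbf{156} (1999), 407--426.

\bibitem{LSW} J. Li, Y. Shen and Z. Wang, \emph{Asymptotic behaviors of solutions to the critical fractional $p$-Laplace equations with Hardy potential}, preprint (2026), arXiv:2611.15648.

\bibitem{L} E. H. Lieb, \emph{Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math. (2) \textbf{118} (1983), 349--374.

\bibitem{M} J. Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. \textbf{14} (1961), 577--591.

\bibitem{Rey} O. Rey, \emph{The role of the Green's function in a non-linear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. \textbf{89} (1990), 1--52.

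\bibitem{RS} X. Ros-Oton and J. Serra, \emph{The boundary Harnack principle for nonlocal elliptic operators in non-divergence form}, Potential Anal. \textbf{51} (2019), 315--331.

\bibitem{Sch} R. Schoen, \emph{Conformal deformation of a Riemannian metric to constant scalar curvature}, J. Differential Geom. \textbf{20} (1984), 479--495.

\bibitem{SV} R. Servadei and E. Valdinoci, \emph{The Brezis-Nirenberg result for the fractional Laplacian}, Trans. Amer. Math. Soc. \textbf{367} (2015), 67--102.

\bibitem{X} C.-L. Xiang, \emph{Asymptotic behaviors of solutions to quasilinear elliptic equations with critical Sobolev growth and Hardy potential}, J. Differential Equations \textbf{259} (2015), 3929--3954.

\end{thebibliography}

\end{document}
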